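\documentclass[aps,twocolumn]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title{Certifying generic entanglement with the fewest witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, how many witnesses must be measured to
certify the entanglement of a generic bipartite state. For a state induced by an
environment of dimension $s$, the number is of order $s^{4/3}$ when the witnesses
are fixed in advance and their mean values are evaluated jointly. For the
Hilbert--Schmidt measure in dimension $d$, with subsystems of equal size, this is
$d^{4/3}$, whereas tomography takes $d^2$. When witnesses or positive maps act
separately, $\exp(\Theta(d^2))$ of them are necessary and sufficient to detect all
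robustly entangled states, which closes the gap left by Aubrun and Szarek. We also
prove that the loss of tomographic efficiency found by Zhu, Teo, and Englert occurs
in every measurement whose outcomes are efficient witnesses.
\end{abstract}


\maketitle

Experiments that rely on entanglement usually verify it by measuring
\emph{witnesses} \cite{Horodecki,Guhne}. A witness works well for the states it was
designed for, but the state at hand may be unknown. How many witnesses does it take
then? Zhu, Teo, and Englert \cite{Zhu} showed that $d^2$ are enough in dimension
$d=d_1d_2$, where $d_1\leq d_2$ are the subsystem dimensions. They constructed
informationally complete probability operator measurements (IC-POMs) in which every
outcome is a witness. They also found that making these outcomes efficient as
witnesses costs their construction a factor of order $d_2^2$ in the number of copies
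needed for tomography.

It was later proved that informational completeness is necessary if \emph{every}
state is to be classified correctly \cite{Lu,Carmeli}. For generic states fewer
observables can do \cite{Szangolies}, but it was not known how few. Liu
\textit{et al.}\ \cite{Liu} considered random states induced by an environment of
dimension $s$. They showed that $\Omega(s/\ln s)$ observables are needed if the mean
values are evaluated jointly, and $\exp(\Omega(s))$ witnesses if each acts
separately; see also \cite{LiuWei}. Aubrun and Szarek \cite{AS} considered, for
$d_1=d_2$, the \emph{robustly entangled} states, those $\rho$ for which
$\frac12(\rho+\id/d)$ is still entangled. The number of positive maps needed to
detect them all lies between $\exp(\Omega(d^{3/2}/\ln d))$ and $\exp(O(d^2))$.
Recent lower bounds for semidefinite approximations of the separable set
\cite{Gharibian} concern a different model.

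Here we find the correct exponents for these questions, and show that the factor
$d_2^2$ cannot be avoided. The main tool is a quadratic inequality obeyed by all
witnesses. It shows that no set of observables does substantially better than a
witness measurement confined to a small block of the Hilbert space.

We put the witness threshold at zero. A \emph{normalized witness} is a Hermitian
operator $W$ of unit trace whose mean value is nonnegative for all separable states;
positive operators are included. It detects $\rho$ if $\Tr\{W\rho\}<0$. A list of
observables, fixed in advance, \emph{certifies} $\rho$ if no separable state has the
same mean values for all of them. The random induced state \cite{ZS} is
\begin{equation}
\rho=\frac{\id+X}{\Tr\{\id+X\}}\,,\quad
\id+X=\frac1s\sum_{l=1}^s|g_l\rangle\langle g_l|\,,
\end{equation}
with independent standard complex Gaussian vectors $g_l$. For $s=1$ it is a random
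pure state, and $s=d$ gives the Hilbert--Schmidt (HS) measure. The operator norm and
the HS norm are $\|\cdot\|$ and $\|\cdot\|_2$. The letters $c,C$ denote positive
universal constants that may change from place to place. We prove three statements.

(A) For all $d_1$, $d_2$, $s$ and any $M$ observables,
\begin{equation}\label{A}
\Prob(\rho\mbox{ is certified})\leq C\,\frac{M^{3/4}}{s}\,.
\end{equation}
Conversely, for $C\leq s\leq(d_1/50)^3$ there are $O(s^{4/3})$ witnesses that
certify $\rho$ with probability at least $0.99$.

(B) For $d_1=d_2=n$, $Cn^2\leq s\leq n^3$ and any $K$ witnesses,
\begin{equation}\label{B}
\Prob(\mbox{one of them detects }\rho)\leq e^{-cs}+2Ke^{-cs^{4/3}}.
\end{equation}
The same holds for $K$ positive maps from $n\times n$ to $r\times r$ matrices, with
$9^{2nr}K$ in place of $K$. Conversely, in the range of the second half of (A),
$\exp(O(s^{4/3}))$ witnesses detect $\rho$ with probability at least $0.99$. For
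large $n$, detecting all robustly entangled states takes $\exp(\Theta(d^2))$
witnesses, or as many positive maps with $r=n$.

(C) Suppose that every outcome of an IC-POM, used as a witness with the threshold at
its largest separable mean value, detects at least the fraction $e^{-L}$ of all pure
states, with $L\leq d_2/24$. Then every unbiased estimator $\hat\rho$ based on $N$
copies obeys, at $\rho=\id/d$,
\begin{equation}\label{C}
\E\bigl[\|\hat\rho-\rho\|_2^2\bigr]\geq
\frac{(d^2-1)^2}{Nd^2}\,\frac{d_2^2}{144L}\,.
\end{equation}

We begin with the quadratic inequality. Let $W$ be a normalized witness with marginal
$\omega=\Tr_1W\geq0$. Let $Z=\sum_{jk}|j\rangle\langle k|\otimes Z_{jk}$ be any
operator, and write $\tilde Z=Z^{T_1}$ for its partial transpose. For a standard
complex Gaussian vector $h$ of the first subsystem, put
\[
W_h=\langle h|W|h\rangle\geq0\,,\quad
Z_h=\sum_{jk}(h_j^*h_k-\delta_{jk})Z_{jk}\,.
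\]
Wick's theorem gives $\E[|h\rangle\langle h|\otimes Z_h]=Z$ and
\[
\E\bigl[|h\rangle\langle h|\otimes Z_h^\dagger Z_h\bigr]
=\id\otimes\Tr_1\{Z^\dagger Z\}+Z^\dagger Z+(\tilde Z^\dagger\tilde Z)^{T_1}.
\]
Thus $\Tr\{WZ\}=\E[\Tr\{W_hZ_h\}]$. Since $\E[\Tr W_h]=1$, the Cauchy--Schwarz
inequality bounds its squared modulus by $\E[\Tr\{W_hZ_h^\dagger Z_h\}]$, that is,
\begin{eqnarray}\label{quad}
|\Tr\{WZ\}|^2&\leq&\Tr\{(\id\otimes\omega)Z^\dagger Z\}+\Tr\{WZ^\dagger Z\}
\nonumber\\&&+\,\Tr\{\tilde W\tilde Z^\dagger\tilde Z\}\,.
\end{eqnarray}
Note that $\tilde W$ is a normalized witness with the same marginal $\omega$, and
that $\Tr_1\{\tilde Z^\dagger\tilde Z\}=\Tr_1\{Z^\dagger Z\}$.

This inequality can be fed back into itself. Let $\mathcal C$ be the set of $P\geq0$
with $\|P\|\leq1$ and $\|\Tr_1P\|\leq1$. Let $\kappa_0$ be the maximum of
$\Tr\{WP\}$ over $\mathcal C$ and all normalized witnesses, which is finite by
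compactness. The maps $Y\mapsto\Tr\{Y\}\id\pm Y^T$ are completely positive, so
$\|\tilde P\|\leq\|\Tr_1P\|$ for $P\geq0$. Hence $P\in\mathcal C$ implies
$P^2\in\mathcal C$ and $\tilde P^2\in\mathcal C$. Equation~(\ref{quad}) then gives
$\kappa_0^2\leq1+2\kappa_0$, or $\kappa_0\leq\kappa\equiv1+\sqrt2$.

For any $P\geq0$ with $\|P\|=1$, put $b=\id\otimes(\id+\Tr_1P)^{1/2}$. Then
$b^{-1}Pb^{-1}\in\mathcal C$, and $bWb$ is a witness with trace
$1+\Tr\{(\id\otimes\omega)P\}$. Therefore, for all $P\geq0$,
\begin{equation}\label{pos}
\Tr\{WP\}\leq\kappa\bigl(\|P\|+\Tr\{(\id\otimes\omega)P\}\bigr)\,.
\end{equation}
We insert this in the last two terms of Eq.~(\ref{quad}) and use
$1+2\kappa=\kappa^2$. With $u(Z)=\max\{\|Z\|,\|\tilde Z\|\}$, the result is
\begin{equation}\label{lin}
|\Tr\{WZ\}|^2\leq\kappa^2\bigl(u(Z)^2+\Tr\{(\id\otimes\omega)Z^\dagger Z\}\bigr)\,.
\end{equation}
In particular $\|W\|_2\leq4$. Choosing for $P$ in Eq.~(\ref{pos}) a spectral
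projector, we also get a bound on a positive part,
\begin{equation}\label{plus}
\Tr\{(W-\kappa\,\id\otimes\omega)_+\}\leq\kappa\,.
\end{equation}
All of this holds with the subsystems interchanged. Averaging over random vectors of
one subsystem is a familiar way of producing separable operators \cite{NOP}, and
Eq.~(\ref{lin}) is a weighted, one-sided relative of the noncommutative Khintchine
inequalities \cite{LPP,HP}.

We also need three standard facts about $X$. For Hermitian $T$ with eigenvalues
$t_j$, we have $s\,\Tr\{TX\}=\sum_{jl}t_j(e_{jl}-1)$ with independent exponential
variables $e_{jl}$ of unit mean. Since $\ln\E[\exp(x(e_{jl}-1))]\leq x^2$ for
$|x|\leq\frac12$, Chernoff's bound gives
\begin{equation}\label{tail}
\Prob\bigl(\Tr\{TX\}\geq\delta\bigr)\leq
\exp\Bigl(-\frac s4\min\Bigl\{\frac{\delta^2}{\|T\|_2^2},
\frac{\delta}{\|T\|}\Bigr\}\Bigr).
\end{equation}

Next, let $T$, not necessarily Hermitian, be real-linear in each of at most five
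variables. Let these range over unit balls of total real dimension $\nu$, with
$\|T\|_2\leq1$ throughout. Replacing each ball by a $\frac1{10}$-net reduces the
supremum of $\mathrm{Re}\,\Tr\{TX\}$ by at most a factor of two. So, for
$0<\delta\leq2$,
\begin{equation}\label{net}
\Prob\bigl(\sup\mathrm{Re}\,\Tr\{TX\}>\delta\bigr)\leq21^\nu e^{-s\delta^2/16}\,.
\end{equation}

Finally, let $O_1,\dots,O_M$ be orthonormal Hermitian operators, and
$\xi_j=\Tr\{O_jX\}$. The vector $\xi$ is the average of $s$ independent copies of a
centered vector $\eta$ with unit covariance matrix. We have $\E[\eta_j^4]\leq9$, and
hence $\E[|\eta|^4]\leq9M^2$. For a real symmetric matrix $B$, we separate the terms
of $\xi^TB\xi$ that involve one copy from those that involve two. The two groups are
uncorrelated, and
\begin{equation}\label{var}
\Var[\xi^TB\xi]\leq\frac{2\|B\|_2^2}{s^2}+\frac{\E[(\eta^TB\eta)^2]}{s^3}\,.
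\end{equation}

The converse statements in (A) and (B) are the easier ones. Fix a subspace of
dimension $m=\lceil50s^{1/3}\rceil$ in each subsystem, and restrict $\id+X$ to the
resulting block, where it equals $t\id+X_0$ with $\Tr X_0=0$. The restricted vectors
$g_l$ are still standard Gaussian. That such a block is entangled is known
\cite{ASY}; we include the short argument because we need robust entanglement.

Apply Eq.~(\ref{net}) to $\langle xy|X|x'y'\rangle$, with $\nu=8m$ and
$\delta=21\sqrt{m/s}$, which is below $1$ for large $s$. Except with probability
$e^{-m}$, all mean values of $X$ for product states of the block lie in
$[-\delta,\delta]$. Then $t\leq2$, and the largest such mean value $\lambda$ of $X_0$
is at most $2\delta$. Further, $\E[\|X_0\|_2^2]=(m^4-1)/s$. By Eq.~(\ref{var}) and
Chebyshev's inequality, $\|X_0\|_2^2\geq m^4/(2s)$ except with probability $O(1/s)$.
The witness $\lambda\id-X_0$ then gives
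\[
\Tr\{(\lambda\id-X_0)(2t\id+X_0)\}\leq8\delta m^2-\frac{m^4}{2s}<0\,.
\]
For large $s$, the normalized block $\sigma$ of $\rho$ is thus robustly entangled
with probability at least $0.99$. The $m^4$ witnesses of a minimal IC-POM on the
block \cite{Zhu} determine $\sigma$, and therefore certify $\rho$.

For witnesses that act separately, we use the usual covering argument (compare
\cite{AS}). The normalized witnesses of the block form a convex body $\mathcal K$ of
dimension $\nu=m^4-1$. Its centroid is $\id/m^2$, by invariance under local
unitaries, and we take this point as the origin. By the Milman--Pajor inequality
\cite{MP}, the volume of $\mathcal L=\mathcal K\cap(-\mathcal K)$ is at least
$2^{-\nu}$ times that of $\mathcal K$. Choose a maximal set of $W_j\in\mathcal K$
such that the bodies $W_j+\frac14\mathcal L$ do not overlap. They lie in
$\frac54\mathcal K$, so there are at most $10^\nu$ of them. Maximality gives
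$\mathcal K\subset\mathrm{conv}\{W_j\}+\frac12\mathcal K$, and hence
$\frac12\mathcal K\subset\mathrm{conv}\{W_j\}$. If $W$ detects
$\frac12(\sigma+\id/m^2)$, then $\frac12(W+\id/m^2)$ detects $\sigma$, and so does
some $W_j$. Thus $10^{m^4}$ witnesses detect all robustly entangled states of the
block.

We now prove Eq.~(\ref{A}). Let $V$ be the real span of $\id$ and the observables.
At the cost of a constant factor, let $M$ be its dimension, and now put $m=M^{1/4}$.
We may assume $m^3\leq s$. If $\rho$ is certified, a hyperplane separates its mean
values from those of the separable states. Then some normalized witness $W\in V$ has
$\Tr\{WX\}<-1$. By Markov's inequality, it suffices to show that
\begin{equation}\label{goal}
\E\Bigl[\max_{W\in V}|\Tr\{WX\}|^2\Bigr]\leq C\,\frac{m^3}{s}\,,
\end{equation}
where the maximum is over normalized witnesses.

Regard the matrix elements $Z_{ab,a'b'}$ as the components of a vector $|Z\rangle$ in
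a fourfold tensor product. Place the factors that belong to $a,b,a',b'$ at the
corners $1,2,3,4$ of a square. Equation~(\ref{quad}), applied to $Z$ and to
$Z^\dagger$, and with either subsystem as the first one, gives for each corner $i$
\begin{equation}\label{corner}
|\Tr\{WZ\}|^2\leq\langle Z|\Omega_i|Z\rangle\,,\quad
\Omega_i=\omega_i+w_{i-1,i}+w_{i,i+1}\,.
\end{equation}
Here $w_{12}=W$, $w_{23}=W^{T_1}$, $w_{34}=W^T$ and $w_{41}=W^{T_2}$ are normalized
witnesses acting on the edges, with the first subsystem at the odd corner. The two
edges that meet at $i$ have the same marginal $\omega_i$ there. Each $\Omega_i$ is
linear in $W$.

Let $O_j$ be an orthonormal basis of $V$, and
$\mathcal P=\sum_j|O_j\rangle\langle O_j|$. For a fixed contraction $D$ on the
fourfold space, consider $Z=D\mathcal PX=\sum_j\xi_jZ_j$ with $Z_j=DO_j$. We claim
that $\langle Z|\Omega_i|Z\rangle$ is close to its expectation value, uniformly in
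$W\in V$.

Each of its three terms has the form $\Tr\{Z^\dagger wZ\}$, once $Z$ is arranged as a
matrix whose rows are labeled by the corners on which $w$ acts. Here $\|w\|_2\leq4$,
and $w$ lies in a real space with an orthonormal Hermitian basis $w_k$ of at most $M$
elements. Put $B^{(k)}_{jl}=\mathrm{Re}\,\Tr\{Z_j^\dagger w_kZ_l\}$,
$G=\sum_jZ_j\otimes Z_j^*$ and $H=\sum_kw_k\otimes w_k^*$. The Gram matrix of the
$Z_j$ is a contraction, so $\|G\|_2^2\leq M$, and also $\|H\|_2^2\leq M$. Hence
\[
\sum_k\|B^{(k)}\|_2^2\leq\sum_{jkl}|\Tr\{Z_j^\dagger w_kZ_l\}|^2
=\Tr\{G^\dagger HG\}\leq M^{3/2}.
\]
Bessel's inequality gives $\sum_k(\eta^TB^{(k)}\eta)^2\leq|\eta|^4$. By
Eq.~(\ref{var}), the variances of the $\Tr\{Z^\dagger w_kZ\}$ add up to at most
$2M^{3/2}/s^2+9M^2/s^3\leq11m^6/s^2$. The Cauchy--Schwarz inequality now bounds the
largest deviation over all admissible $w$ by $Cm^3/s$ on average, as claimed.

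From now on, let $W$ be a maximizer in Eq.~(\ref{goal}), chosen as a measurable
function of $X$. Its average $\bar W$ is a fixed normalized witness, with associated
operators $\bar\Omega_i$, $\bar\omega_i$, $\bar w_e$. For $Z=D\mathcal PX$ we have
$\E[|Z\rangle\langle Z|]=D\mathcal PD^\dagger/s$, and therefore, for every $i$,
\begin{equation}\label{piece}
\E\bigl[|\Tr\{WZ\}|^2\bigr]\leq
\frac{\Tr\{\bar\Omega_iD\mathcal PD^\dagger\}+Cm^3}{s}\,.
\end{equation}
Moreover, $\Tr\{WX\}=\Tr\{W(\mathcal PX)\}$. So Eq.~(\ref{goal}) follows if the
identity is a sum of at most $48$ contractions $D$, each with a corner $i$ for which
$\Tr\{\bar\Omega_iD\mathcal PD^\dagger\}\leq Cm^3$.

To construct them, define for each edge $e$ with ends $i,j$
\[
A_e=(\bar w_e-\kappa\bar\omega_i)_++(\bar w_e-\kappa\bar\omega_j)_+\,.
\]
By Eq.~(\ref{plus}), $\Tr A_e\leq2\kappa<5$. Let $\tau_i$ be $(1+2\kappa)\bar\omega_i$
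plus the marginals at $i$ of the two adjacent $A_e$. Then $\Tr\,\tau_i<16$ and
\[
\bar\Omega_i\leq\tau_i+A_{i-1,i}+A_{i,i+1}\,.
\]
For each of the three positive operators $x$ on the right, we need
$\Tr\{xD\mathcal PD^\dagger\}\leq Cm^3$. Since $\mathcal P$ is a projector of rank
$m^4$, it is enough that $x$ passes either the \emph{norm test}
$\|x^{1/2}D\|^2\leq C/m$ or the \emph{trace test} $\Tr\{xDD^\dagger\}\leq Cm^3$.

Split the space at each corner into a \emph{heavy} part, where $\tau_i>1/m$, and a
\emph{light} part, where $\tau_i\leq1/m$. A heavy part has dimension at most $16m$.
This divides the fourfold space into $16$ sectors, which we treat one at a time, with
all operators compressed to the sector. At a light corner, $\tau_i$ passes the norm
test, and the marginals of the adjacent $A_e$ are at most $1/m$. Let $R_e$ project
onto the eigenvectors of the compressed $A_e$ with eigenvalues above $1/m$, so that
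$R_e\leq mA_e$ and $\Tr R_e\leq5m$. Up to a rotation of the square, there are three
cases.

(i) Corners $1$ and $3$ are heavy. The operator $\tau_4+A_{34}+A_{41}$ on corners
$1,3,4$ has trace at most $Cm^2$. Its spectral projector $R$ for eigenvalues above
$1/m$ thus has rank at most $Cm^3$. For $D=\id-R$ we use corner $4$, where all three
operators pass the norm test. For $D=R$ we use corner $2$, where all three pass the
trace test, because $\Tr\{xR\}\leq\|\Tr_2x\|\,\Tr R$.

(ii) Corners $1,2$ are heavy and $3,4$ are light. Then $A_{34}$ passes the trace test
for every $D$. For $D=\id-R_{41}$ we use corner $4$, where $A_{41}$ passes the norm
test. For $D=R_{41}$ we use corner $3$, where $\Tr\{A_{23}R_{41}\}\leq25m$.

(iii) Corners $1,3,4$ are light. With a basis $|j\rangle$ at corner $4$, write
$A_{41}^{1/2}=\sum_j\alpha_j\otimes\langle j|$ and
$A_{34}^{1/2}=\sum_j\beta_j^\dagger\otimes|j\rangle$. Then
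$\sum_j\alpha_j^\dagger\alpha_j=\Tr_4A_{41}\leq1/m$ and
$\sum_j\beta_j^\dagger\beta_j=\Tr_4A_{34}\leq1/m$. The operator Cauchy--Schwarz
inequality gives
\[
\bigl\|A_{41}^{1/2}A_{34}^{1/2}\bigr\|
=\Bigl\|\sum_j(\id\otimes\beta_j^\dagger)(\alpha_j\otimes\id)\Bigr\|\leq\frac1m\,.
\]
Together with $R_e\leq mA_e$, this yields
\begin{equation}\label{mono}
\bigl\|A_{41}^{1/2}R_{34}\bigr\|^2\leq\frac1m\,,\quad
\bigl\|A_{34}^{1/2}R_{41}\bigr\|^2\leq\frac1m\,.
\end{equation}
We split the identity of the sector as
\[
\id=R_{34}+R_{41}(\id-R_{34})+(\id-R_{41})(\id-R_{34})\,.
\]
For the first term we use corner $1$, where $A_{41}$ passes the norm test by
Eq.~(\ref{mono}) and $A_{12}$ passes the trace test. For the second we use corner
$3$, where $A_{34}$ passes the norm test by Eq.~(\ref{mono}) and $A_{23}$ passes the
trace test. For the third we use corner $4$. There $A_{41}$ passes the norm test, and
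so does $A_{34}$, because
\[
\bigl\|A_{34}^{1/2}D\bigr\|\leq\bigl\|A_{34}^{1/2}(\id-R_{34})\bigr\|
+\bigl\|A_{34}^{1/2}R_{41}\bigr\|\leq\frac2{\sqrt m}\,.
\]
No sector needs more than three contractions, and the proof of (A) is complete.

We turn to witnesses that act separately, with $d_1=d_2=n$. The point is that every
witness is, apart from two harmless pieces, small in the HS norm. Fix a normalized
witness $W$ and an integer $1\leq m\leq n$. Let $Q_1,Q_2$ project onto the
eigenvectors of the two marginals of $W$ with eigenvalues above $1/m$. Their ranks
are below $m$. With $Q=Q_1\otimes Q_2$ and $Q_j^\perp=\id-Q_j$, any Hermitian $X$
satisfies $X-QXQ=Z+Z^\dagger+Z'+Z'^\dagger$, where
\begin{eqnarray*}
Z&=&\bigl[\id\otimes(Q_2+{\textstyle\frac12}Q_2^\perp)\bigr]X
\bigl[\id\otimes Q_2^\perp\bigr]\,,\\
Z'&=&\bigl[(Q_1+{\textstyle\frac12}Q_1^\perp)\otimes Q_2\bigr]X
\bigl[Q_1^\perp\otimes Q_2\bigr]\,.
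\end{eqnarray*}
Multiplying by local contractions does not increase $u$, and
$\Tr\{(\id\otimes\omega)Z^\dagger Z\}\leq\|X\|_2^2/m$. The same holds for $Z'$ with
the subsystems interchanged. Since $4\kappa<10$, Eq.~(\ref{lin}) gives
\[
|\Tr\{(W-QWQ)X\}|\leq10\,u(X)+10\,\|X\|_2/\sqrt m\,.
\]
By the Hahn--Banach theorem, this functional is a sum of two, each bounded by one of
the terms on the right. The second is represented by a Hermitian operator of HS norm
at most $10/\sqrt m$. Its eigenvalues of modulus above $1/m$ have moduli adding up to
at most $100$, and we move them to the first functional. What remains is a Hermitian
$Y$, which depends only on $W$ and $m$, with $\|Y\|\leq1/m$ and
$\|Y\|_2^2\leq100/m$.

To bound the contribution of $QWQ$, define
\[
v(X)=\sup\bigl\|(U_1\otimes U_2)^\dagger X(U_3\otimes|y\rangle)\bigr\|_2\,,
\]
where the $U_j$ are $n\times m$ contractions and $|y|\leq1$. Equation~(\ref{lin})
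with $Z=QXQ$ gives $|\Tr\{QWQX\}|\leq\kappa[u(X)+v(X)]$. Altogether,
\begin{equation}\label{struct}
|\Tr\{WX\}|\leq115\max\{u(X),v(X)\}+|\Tr\{YX\}|\,.
\end{equation}

The first term does not depend on $W$. Equation~(\ref{net}) applies to $\|X\|$ and
$\|\tilde X\|$ with $\nu=4n^2$. It applies to $v(X)$ with $\nu=6nm+2n+2m^3$, the
fifth variable being the matrix that attains the HS norm. So there is a constant
$C_0\geq1$ such that, for $s\geq C_0(n^2+m^3)$,
\begin{equation}\label{good}
\Prob\bigl(\max\{u(X),v(X)\}>{\textstyle\frac1{500}}\bigr)\leq e^{-cs}\,.
\end{equation}
For the second term, Eq.~(\ref{tail}) gives
$\Prob(|\Tr\{YX\}|>\frac14)\leq2e^{-sm/6400}$. We choose
$m=\lfloor(s/2C_0)^{1/3}\rfloor$ and take a union bound over the $K$ operators $Y$.
Except with the probability stated in Eq.~(\ref{B}), all $K$ witnesses then have
$|\Tr\{WX\}|\leq\frac12$, and none of them detects $\rho$.

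A positive map $\Lambda$ is reduced to witnesses by a net, as in \cite{AS,Liu}. After
restricting its output to the range of $\Lambda(\id)$ and conjugating by
$\Lambda(\id)^{-1/2}$, we may assume $\Lambda(\id)=\id$. Then
$(\Lambda^\dagger\otimes\mathrm{id})(|\psi\rangle\langle\psi|)$ is a normalized
witness for each unit vector $\psi$. A $\frac14$-net of such vectors has at most
$9^{2nr}$ elements. If $|\Tr\{WX\}|\leq\frac12$ for all the corresponding witnesses,
then $\|(\Lambda\otimes\mathrm{id})(X)\|\leq1$, so that
$(\Lambda\otimes\mathrm{id})(\rho)\geq0$.

Now take $n$ large and $s=\lfloor(n/50)^3\rfloor$. The block used for the converse is
then the whole space, and $\rho$ is robustly entangled with probability at least
$0.99$. By Eq.~(\ref{B}), detecting all robustly entangled states requires
$K\geq\exp(cn^4)=\exp(cd^2)$ witnesses, or as many positive maps with $r=n$. We saw
that $10^{d^2}$ witnesses suffice, and each of them defines a positive map that
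detects at least the same states. This proves (B). By Eq.~(\ref{good}), the lower
bound holds even if only states with a positive partial transpose have to be
detected.

The upper limits on $s$ in (A) and (B) are of the right order when $d_1=d_2$. For
$s\geq2C_0n^3$ we may take $m=n$ in Eq.~(\ref{good}). Equation~(\ref{lin}) with $Z=X$
then gives $|\Tr\{WX\}|<1$ for \emph{all} normalized witnesses, so that $\rho$ is
separable except with probability $e^{-cs}$. The separability threshold of induced
states is therefore of order $n^3$, which removes the factor $(\ln n)^2$ from the
upper estimate of Aubrun, Szarek, and Ye \cite{ASY}. The lower limit on $s$ in (B) is
needed too, since the transposition alone detects $\rho$ when $s$ is below about
$4n^2$ \cite{Aubrun}.

It remains to prove (C). Let $\Pi$ be an outcome with threshold $\mu$, both rescaled
so that $W=\mu\id-\Pi$ has unit trace. Then $W\leq\mu$ and $\omega\leq d_1\mu$. Also
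$W+\id\otimes\omega=\E[|h\rangle\langle h|\otimes W_h]\geq0$, so that
$\|W\|\leq d_1\mu$. For the positive and negative parts $W_\pm$ we get
$\Tr W_-\leq d_1$, hence $\Tr\{W_+^2\}\leq(1+d_1)\mu$. Because
$\Tr\{W(\id\otimes\omega)\}=\Tr\{\omega^2\}\geq0$, we also have
\[
\Tr\{W_-^2\}\leq\Tr\{W_-(\id\otimes\omega)\}\leq\Tr\{W_+(\id\otimes\omega)\}
\leq d_1\mu\,.
\]
Thus $\|W\|_2^2\leq3d_1\mu$. By Eq.~(\ref{tail}) with $s=1$, the detected fraction of
pure states is at most $\exp(-1/(12d_1\mu))$, and so $\mu\geq1/(12d_1L)$.

Since $L\leq d_2/24$, we have $d\mu\geq2$ and $\Tr\,\Pi=d\mu-1\geq d\mu/2$. The
traceless part $\Pi^0$ of $\Pi$ therefore obeys
\[
\frac{\|\Pi^0\|_2^2}{(\Tr\,\Pi)^2}\leq\frac{12d_1}{d^2\mu}\leq\frac{144L}{d_2^2}\,.
\]
At $\rho=\id/d$, the Fisher matrix $F$ of the POM in orthonormal traceless
coordinates has
$\Tr F=d\sum_j\|\Pi_j^0\|_2^2/\Tr\,\Pi_j\leq144Ld^2/d_2^2$. The Cram\'er--Rao bound,
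together with $\Tr\{F^{-1}\}\geq(d^2-1)^2/\Tr F$ (compare \cite{Scott}), gives
Eq.~(\ref{C}).

The best rank-one POMs have a mean square error of order $d^2/N$ \cite{Scott}. Any
POM whose outcomes each detect a fixed fraction of the pure states thus loses at
least a factor of order $d_2^2$, the best value found for the construction of
\cite{Zhu}. The condition on $L$ is needed, because projectors onto nearly maximally
entangled states have $L$ of order $d_2$ and entail no such loss.

As an example, take a large system of $q$ qubits divided into equal halves, so that
$d=2^q$. Tomography uses $2^{2q}$ witnesses. If the state is drawn from the HS
measure, (A) shows that $\Theta(2^{4q/3})$ witnesses are necessary and sufficient,
whereas the earlier lower bound \cite{Liu} was $\Omega(2^q/q)$. It is enough to do
tomography on $q/3+O(1)$ qubits of each half, with the other qubits projected onto a
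fixed product state. When the environment grows to $3q/2-O(1)$ qubits, the state is
still robustly entangled, but certifying it takes a fixed fraction of the $2^{2q}$
witnesses.

In summary, the entanglement of a state induced by an environment of dimension
$s\leq cd_1^3$ is certified by $\Theta(s^{4/3})$ witnesses, and no other choice of
observables improves this order. Witnesses or positive maps used separately must
number $\exp(\Theta(d^2))$ to cover all robustly entangled states, and the trade-off
between witness efficiency and tomographic efficiency holds for every POM. We have
not optimized the constants, and (B) is proved only for equal subsystem dimensions.
Observables chosen adaptively, and the number of copies needed for certification, are
not covered by these results.

\end{document}
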